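\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\medskip\par\noindent{\bf #1.}\ }{\hfill$\Box$\medskip}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\par{\bf Step #1.}\ }

\begin{document}

\title{\Large\bf Smooth interfaces, Morse index and local uniqueness in the phase separation of a two-component Bose--Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We consider bounded families of positive solutions of
\[
\Delta u-a(x)u+\mu_1u^3+\beta v^2u=0,\qquad \Delta v-b(x)v+\mu_2v^3+\beta u^2v=0
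\]
as $\beta\to-\infty$, in any dimension and without symmetry, minimality or stability. Along subsequences, $u-v$ tends to a solution $w$ of a scalar equation. We prove that the interfaces $\{u=v\}$ converge in $C^\infty$ near every regular zero of $w$. For the Dirichlet problem we prove that the linearized spectrum converges whenever the nodal set of $w$ is regular, even if it meets the boundary. If $w$ is also nondegenerate, exactly one positive solution lies near it, and the two have the same Morse index. For generic potentials this gives an exact count of the phase-separated states. An example shows that a single singular nodal point can destroy both the uniqueness and the equality of the indices.

\vspace{4mm}\noindent{\bf Keywords:} Bose--Einstein condensate; Phase separation; Interface; Morse index; Local uniqueness.

\vspace{4mm}\noindent{\bf AMS} Subject Classification 2020: 35B25; 35B65; 35J47; 35R35.

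\section{Introduction}
This paper concerns the system
\[
\left\{\aligned&\Delta u-a(x)u+\mu_1u^3+\beta v^2u=0\quad&\text{in }\Omega,\\
&\Delta v-b(x)v+\mu_2v^3+\beta u^2v=0\quad&\text{in }\Omega,\\
&u,v>0&\text{in }\Omega,\endaligned\right.\eqno{(\mathcal P_\beta)}
\]
with $\beta<0$. The first condition below is always assumed. The second is assumed for the global results.
\begin{enumerate}
\item[$(D_1)$] $\Omega$ is a domain in $\bbr^N$, $N\ge2$, $a,b\in C^\infty(\Omega)$ and $\mu_1,\mu_2\in\bbr$.
\item[$(D_2)$] $\Omega$ is bounded and smooth, $a,b\in C^\infty(\overline\Omega)$, and solutions are required to vanish on $\partial\Omega$.
\end{enumerate}

The system describes two condensates which repel each other, and which separate as $\beta\to-\infty$. Wu, Wu and Zou \cite{WWZ} established this separation for ground states in $\bbr^3$ with steep potential wells and no symmetry. The passage to the limit is well understood. Bounded families satisfy uniform H\"older and Lipschitz estimates \cite{CL,NTTV,STTZ,SZ15}. By \cite{DWZ,TT}, their limits have the form $(w^+,w^-)$, where $w^\pm=\max\{\pm w,0\}$ and
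\[
-\Delta w=f(x,w):=f_1(x,w^+)-f_2(x,w^-),\eqno{(\mathcal P_\infty)}
\]
with $f_1(x,s)=\mu_1s^3-a(x)s$ and $f_2(x,s)=\mu_2s^3-b(x)s$.

Much less is known about how faithfully $(\mathcal P_\infty)$ describes the condensate when $\beta$ is finite. There are two basic questions.

The first is whether the interface $\{u=v\}$ is regular uniformly in $\beta$. Its one-dimensional profile was found in \cite{BLWZ,BTWW}. Near regular points of the limit, Soave and Zilio \cite{SZ17} proved uniform Reifenberg flatness, and K. Wang \cite{W17}, building on \cite{W15}, proved a uniform Lipschitz bound. To our knowledge no higher uniform estimate was known.

The second is how many solutions of $(\mathcal P_\beta)$ lie near a given $w$, and whether they inherit its Morse index. Existence results were obtained by Dancer \cite{D}, by Casteras and Sourdis \cite{CS} in the radial case, and by Kowalczyk, Pistoia and Vaira \cite{KPV} for closed nodal curves in the plane; see also \cite{EFPV}. Such constructions do not exclude further solutions. For Lotka--Volterra systems with asymmetric interactions, multiplicity near a segregated profile is studied in \cite{LT}.

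\medskip
Some terminology is needed for our answers. A \emph{separating sequence} with limit $w$ is a sequence of solutions $(u_n,v_n)$ of $(\mathcal P_{\beta_n})$, $\beta_n\to-\infty$, which converges to $(w^+,w^-)$ locally uniformly, and uniformly under $(D_2)$. We allow the potentials to depend on $n$, provided they converge smoothly to $a,b$.

\begin{theorem}\label{t1}
Assume $(D_1)$, and let $(u_n,v_n)$ be a separating sequence with limit $w$. Suppose that $w(x_0)=0$ and $\partial_Nw(x_0)>0$. Then, in a fixed neighbourhood of $x_0$ and for large $n$, the sets $\{u_n=v_n\}$ and $\{w=0\}$ are graphs $x_N=\xi_n(x')$ and $x_N=\xi_\infty(x')$, and
\[
\xi_n\to\xi_\infty\quad\text{in }C^k\text{ for every }k.
\]
\end{theorem}

\begin{remark}\rm
If $w\not\equiv0$, the set $\{w=|\nabla w|=0\}$ has dimension at most $N-2$, and the theorem covers the rest of the nodal set. In particular it applies to the ground states of \cite[Theorem 1.3]{WWZ} when the potentials are smooth.
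\end{remark}

Under $(D_2)$, let $\rho>0$ be the first Dirichlet eigenfunction of $-\Delta$. A solution $w$ of $(\mathcal P_\infty)$ lies in $C^{2,\alpha}(\overline\Omega)$ for all $\alpha<1$, so $\omega=w/\rho\in C^1(\overline\Omega)$. We call $w$ \emph{regular} if $\omega$ and $\nabla\omega$ have no common zero in $\overline\Omega$. The nodal set of a regular solution may meet $\partial\Omega$. With $\kappa=-\beta$, the second variations at $(u_n,v_n)$ and at $w$ are
\begin{align*}
\Q_n(\varphi,\psi)&=\int_\Omega|\nabla\varphi|^2+|\nabla\psi|^2+\kappa_n(v_n^2\varphi^2+u_n^2\psi^2+4u_nv_n\varphi\psi)\\
&\qquad-\int_\Omega\partial_sf_1(x,u_n)\varphi^2+\partial_sf_2(x,v_n)\psi^2,\\
\Q(z)&=\int_\Omega|\nabla z|^2-\partial_sf(x,w)z^2 .
\end{align*}
Their Dirichlet eigenvalues with respect to $L^2$ are denoted by $\lambda_j(\Q_n)$ and $\lambda_j(\Q)$. The Morse index is the number of negative eigenvalues, and a solution is nondegenerate if $0$ is not an eigenvalue.

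\begin{theorem}\label{t2}
Assume $(D_1)$--$(D_2)$, and let $w$ be a regular sign-changing solution of $(\mathcal P_\infty)$.
\begin{enumerate}
\item[$(1)$] Along every separating sequence with limit $w$, $\lambda_j(\Q_n)\to\lambda_j(\Q)$ for every $j$.
\item[$(2)$] If $w$ is nondegenerate, there are $\delta>0$ and $\beta_0<0$ such that, for $\beta\le\beta_0$, problem $(\mathcal P_\beta)$ has exactly one solution with $\|u-w^+\|_\infty+\|v-w^-\|_\infty\le\delta$. This solution is nondegenerate and has the Morse index of $w$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c1}
Assume $(D_1)$--$(D_2)$. For $(a,b)$ in a residual subset of $C^\infty(\overline\Omega)^2$, all nonzero solutions of $(\mathcal P_\infty)$ are regular and nondegenerate. Take such a pair with $-\Delta+a$ and $-\Delta+b$ positive on $H^1_0(\Omega)$, and let $M>0$ not be the $L^\infty$ norm of a solution of $(\mathcal P_\infty)$. Then, for $|\beta|$ large, the solutions of $(\mathcal P_\beta)$ with $u,v<M$ are in bijection with the sign-changing solutions of $(\mathcal P_\infty)$ with $|w|<M$. The bijection preserves the Morse index.
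\end{corollary}

Nondegeneracy alone is not sufficient in Theorem \ref{t2}.

\begin{theorem}\label{t3}
Let $\Omega$ be the unit disc and $k\ge1$. There are $\mu_1=\mu_2<0$, $a=b\in C^\infty(\overline\Omega)$ and a nondegenerate solution $w$ of $(\mathcal P_\infty)$ of index $0$, regular except at the origin, with the following property. For $|\beta|$ large, the Dirichlet problem $(\mathcal P_\beta)$ has three distinct solutions which tend to $(w^+,w^-)$ as $\beta\to-\infty$. Two have index $0$, and the third has index at least $k$.
\end{theorem}

\begin{remark}\rm
$(i)$ Theorems \ref{t1} and \ref{t2}(1) are counterparts of results for the Allen--Cahn equation in \cite{WW,CM}. A difficulty specific to our problem is that the translation mode of the profile does not decay.

$(ii)$ We do not prove uniform smoothness of the interface up to $\partial\Omega$. We also do not treat Theorem \ref{t2} in unbounded domains.
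\end{remark}

The main estimate is Proposition \ref{p1}. We split a variation into a displacement of the solution and a remainder which is the same in both components. In these variables the second variation is uniformly elliptic. Several tools are borrowed: sup-convolutions \cite{C}, the sliding method \cite{BN} (see \cite{FS} for moving planes for this system), the hodograph transform \cite{KN}, and division by a monotone derivative of the solution \cite{BLWZ,BTWW}. At interior points, the conclusions of Section \ref{s3} are essentially those of \cite{W15,W17}. Our proof is different and also works at the boundary.

Below, $c$ and $C$ are positive constants independent of $n$. We usually omit the index $n$, and we pass to subsequences without relabelling.

\section{Approximation by the limit equation}
We use three known facts.
\begin{enumerate}
\item[$(F_1)$] If $\kappa>0$, $0\le u,v\le\Lambda$ and $|\Delta u-\kappa uv^2|+|\Delta v-\kappa u^2v|\le\Lambda$ in $B_2$, then $u,v$ are bounded in $C^{1/2}(B_1)$ by a constant $C(N,\Lambda)$ \cite{NTTV,STTZ}. The same holds up to a smooth boundary portion on which $u=v=0$. Indeed, a barrier bounds $u+v$ by a multiple of the distance to that portion, and one rescales the interior estimate.
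\item[$(F_2)$] Up to translation, scaling and exchange of components, the system $U''=UV^2$, $V''=U^2V$ has a unique positive solution on $\bbr$ \cite{BLWZ,BTWW}. It can be normalized so that $V(t)=U(-t)$, $U'>0$ and $U(t)-t^+$ is bounded. Moreover $U$ decays exponentially at $-\infty$, and $U\le C(1+t^+)U'$.
\item[$(F_3)$] If $0\le z\le\Lambda$ and $\Delta z\ge M^2z$ in $B_r(x)$, then $z(x)\le C\Lambda e^{-cMr}$.
\end{enumerate}

\begin{lemma}\label{l1}
Let $G\subset B_1$ be open and satisfy a uniform exterior cone condition. Let $u,v\ge0$ solve
\[
-\Delta u=c_1u-\kappa uv^2,\qquad-\Delta v=c_2v-\kappa u^2v\quad\text{in }G,
\]
where $u,v,c_1,c_2$ have $C^{1/2}(\overline G)$ norms at most $\Lambda$. Let $-\Delta h=F:=c_1u-c_2v$ in $G$, with $h=u-v$ on $\partial G$. Then
\[
|u-h^+|+|v-h^-|\le C\kappa^{-\gamma}\quad\text{in }G,
\]
where $\gamma\in(0,\frac18)$ depends only on $N$ and the cone, and $C$ depends also on $\Lambda$.
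\end{lemma}

\begin{proof}
We may suppose that $\kappa$ is large. Put
\[
s=\kappa^{-1/200},\quad\delta=s^2,\quad r=s^{13},\quad t_0=s^{27}/4,\quad\tau=1/\kappa,\quad z=u-v.
\]
By the H\"older bound and $(F_3)$, at points with $\dist(x,\partial G)\ge s^3$ we have
\begin{equation}\label{tail}
u\ge t_0/8\ \Longrightarrow\ v\le\exp(-\kappa^{1/20}),
\end{equation}
and likewise with $u$ and $v$ exchanged. Hence $\min\{u,v\}\le Cs$ in $G$. The cone condition bounds $h$ in $C^\alpha(\overline G)$ for some $\alpha\in(0,\frac12)$. By symmetry, it suffices to prove $h\le z+C_1s^\alpha$ for a large constant $C_1$. Suppose that this fails.

\step1 \emph{A touching function.} Let $\Phi(t)=(1+\delta)t^+-(1-\delta)t^-$, $\tilde z=\Phi^{-1}(z)$ and $H=h+s|x|^2$. Maximize $H(x+y)-\tilde z(x)$ over $\dist(x,\partial G)\ge2s^3$ and $|y|\le s^3$. If $C_1$ is large, the maximum $m$ is attained at a point $(x_0,y_0)$ with $\dist(x_0,\partial G)>3s^3$.

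If $|z(x_0)|>s^2$, then $\tilde z$ is $C^2$ near $x_0$, and \eqref{tail} gives
\[
2Ns-F(x_0+y_0)\le\Delta\tilde z(x_0)\le-F(x_0)+Cs^2 .
\]
This contradicts $|F(x_0+y_0)-F(x_0)|\le Cs^{3/2}$.

Thus $|z(x_0)|\le s^2$, and $|F|\le Cs^{3/2}$ in $B_{2s^3}(x_0)$. In that ball $H-\frac s2|x-x_0|^2$ is subharmonic. Since $x_0+y_0$ maximizes $H$ on $\overline B_{s^3}(x_0)$, we get $L:=|\nabla H(x_0+y_0)|\ge s^4$. Interior estimates give $L\le Cs^{-3}$ and $|\nabla^2H|\le Cs^{-6}$ nearby. Therefore $g=H(\cdot+y_0)-m-\frac s2|x-x_0|^2$ satisfies $g(x_0)=\tilde z(x_0)$ and, in $\overline B_r(x_0)$,
\[
g\le\tilde z-\tfrac s2|x-x_0|^2,\quad\Delta g\ge s,\quad|\nabla g|=L(1+O(s^3)),\quad|g|\le Cs^2 .
\]

\step2 \emph{Barriers.} Let $\ve=(L^2/\kappa)^{1/4}$, so that $s^{52}\le\ve\le Cs^{48}$. For $|t|\le t_0$ put
\[
\underline u=(1+\delta)\ve\,U\Big(\frac{g+t}\ve\Big),\qquad\overline v=(1-\delta)\ve\,V\Big(\frac{g+t}\ve\Big).
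\]
With $U'$ and $V'$ evaluated at $(g+t)/\ve$, we have $\underline u\le Cs^2U'$, $\overline v\le Cs^2|V'|$ and
\begin{equation}\label{bar}
\Delta\underline u\ge(1+\delta)\kappa\underline u\,\overline v^2+sU',\qquad
\Delta\overline v\le(1-\delta)\kappa\underline u^2\overline v-\tfrac s2|V'|.
\end{equation}
We claim that
\begin{equation}\label{ord}
u>\underline u-\tau,\qquad v<\overline v+\tau
\end{equation}
wherever $g+t\le\tilde z-t_0$. If $g+t\le-t_0/2$, then $\underline u<\tau$. Otherwise $u\ge z\ge(1+\delta)((g+t)^++t_0/2)>\underline u$. Next, if $u\ge t_0/8$, then $v<\tau$ by \eqref{tail}. Otherwise $v=u-z<t_0/8-(1-\delta)(g+t+t_0)<\overline v$. This proves the claim. In particular \eqref{ord} holds on $\partial B_r(x_0)$ for all $|t|\le t_0$, and in the whole ball for $t=-t_0$.

\step3 \emph{Sliding.} Increase $t$, and consider a first contact in \eqref{ord}. It occurs at an interior point. If $u=\underline u-\tau$ there, then
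\[
\Delta\underline u\le\Delta u\le\kappa\underline u(\overline v+\tau)^2+\Lambda\underline u\le(1+\delta)\kappa\underline u\,\overline v^2+Cs^2U',
\]
contrary to \eqref{bar}. If $v=\overline v+\tau$ there, then
\[
\Delta\overline v\ge(\kappa u^2-\Lambda)(\overline v+\tau)\ge(1-\delta)\kappa\underline u^2\overline v-Cs^2|V'|+(\kappa u^2-\Lambda)\tau .
\]
The last term is nonnegative if $g+t\ge0$, because then $u\ge c\ve$. It is at least $-C\tau|V'|$ if $g+t<0$. This again contradicts \eqref{bar}. So \eqref{ord} holds for $t=t_0$, and
\[
z(x_0)\ge\Phi(\tilde z(x_0)+t_0)-C\ve-2\tau>z(x_0),
\]
which is absurd.
\end{proof}

\section{The transition layer}\label{s3}
Fix a separating sequence. We treat two settings together.
\begin{itemize}
\item In the \emph{global setting}, $(D_2)$ holds, $w$ is regular and $\rho_*=\rho+\kappa^{-1/6}$.
\item In the \emph{local setting}, we work in a small interior ball on whose closure $\nabla w\ne0$, and we put $\rho=\rho_*=1$.
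\end{itemize}
In both settings $-\Delta\rho=\lambda\rho$ for a constant $\lambda$. Define
\[
\omega=\frac w\rho,\quad\Gamma=\{\omega=0\},\quad p=\frac u\rho,\quad q=\frac v\rho,\quad\theta=\kappa^{-1/4}\rho_*^{-1/2},\quad Z=\frac{p+q}\theta .
\]
The function $\theta$ is the thickness of the layer. It tends to $0$ uniformly, and $|\nabla\theta|\le C$. On $\Gamma\cap\partial\Omega$ we have $0=\Delta w=2\nabla\rho\cdot\nabla\omega$, so $\nabla\omega$ is tangent to $\partial\Omega$ there.

Let $x_n\to x_0$, and put $e=\nabla\omega(x_0)$ and $\theta_n=\theta(x_n)$. The functions $\rho(x_n+\theta_ny)/\rho_*(x_n)$ converge to a limit $\rho_\infty$. Either $\rho_\infty\equiv1$ on $\mathbb H=\bbr^N$, or $\rho_\infty$ is affine and $\mathbb H=\{\rho_\infty>0\}$ is a half-space.

\begin{lemma}\label{l2}
Along a subsequence, one of the following holds.
\begin{enumerate}
\item[$(i)$] $x_0\in\Gamma$, and $(u,v)(x_n+\theta_ny)/(\theta_n\rho_*(x_n))$ converges smoothly on bounded sets to a positive solution of
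\[
\Delta u_\infty=u_\infty v_\infty^2,\qquad\Delta v_\infty=u_\infty^2v_\infty\quad\text{in }\mathbb H
\]
which vanishes on $\partial\mathbb H$. For $R\ge1$,
\begin{equation}\label{growth}
|u_\infty-\rho_\infty(e\cdot y)^+|+|v_\infty-\rho_\infty(e\cdot y)^-|\le CR^{1-\gamma}\sup_{B_R}\rho_\infty\quad\text{in }\mathbb H\cap B_R .
\end{equation}
\item[$(ii)$] After replacing $(p,q,e)$ by $(q,p,-e)$ if necessary, we have, uniformly on each $B_{R\theta_n}(x_n)\cap\Omega$,
\[
p/\theta\to\infty,\qquad|\nabla p-e|+|\nabla q|+\theta|\nabla^2p|+\theta|\nabla^2q|+\theta^{-2}pq\to0 .
\]
\end{enumerate}
If $x_0\notin\Gamma$, then in a fixed neighbourhood of $x_0$ one component converges smoothly, and the other is $O(\kappa^{-m})$ in $C^m$ for every $m$.
\end{lemma}

\begin{proof}
Fix a small $r_0$. Put $r_j=4^{-j}r_0$ and $M_j=r_j(\rho(x_n)+r_j)$. In this proof $B_r$ stands for $B_r(x_n)\cap\Omega$. Let $h_j=\rho\,\omega_j$ solve
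\[
-\Delta h_j=f_1(x,u)-f_2(x,v)\ \text{ in }B_{r_j},\qquad h_j=u-v\ \text{ on }\partial B_{r_j}.
\]

\step1 \emph{Iteration.} Suppose that $r_j\ge\theta_n$ and
\begin{equation}\label{Hj}
u+v\le KM_i\quad\text{in }B_{2r_i}\quad\text{for all }i\le j .
\end{equation}
Rescale lengths by $r_i$ and values by $M_i$. The coupling constant becomes $\tilde\kappa_i=\kappa r_i^2M_i^2\ge c(r_i/\theta_n)^4$. By $(F_1)$ and Lemma \ref{l1},
\begin{equation}\label{app}
|u-h_i^+|+|v-h_i^-|\le C_K(\theta_n/r_i)^\gamma M_i\quad\text{in }B_{r_i}.
\end{equation}
The difference $h_i-h_{i-1}$ is harmonic and vanishes on $\partial\Omega$. Schauder estimates therefore give
\begin{equation}\label{diff}
r_i^{-1}|\omega_i-\omega_{i-1}|+|\nabla(\omega_i-\omega_{i-1})|\le C_K(\theta_n/r_i)^\gamma\quad\text{in }B_{r_i/2}.
\end{equation}
Also $h_0-w\to0$ in $C^2(B_{r_0/2})$. Summation yields
\begin{equation}\label{grad}
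|\nabla\omega_j-\nabla\omega|\le o(1)+C_K(\theta_n/r_j)^\gamma\quad\text{in }B_{r_j/2}.
\end{equation}

Let $\Lambda_0=\|\nabla\omega\|_\infty+1$. Choose $K$ large, and then $K_1$ large depending on $K$. Then \eqref{Hj} holds for $j=0$. By \eqref{app} and \eqref{grad}, it passes from $j$ to $j+1$ as long as
\[
|\omega_j(x_n)|\le\Lambda_0r_j\quad\text{and}\quad r_j\ge K_1\theta_n .
\]
Let $J$ be the first index at which one of these two conditions fails. If $x_0\notin\Gamma$, then $J$ stays bounded.

\step2 \emph{The case where $r_J/\theta_n$ is bounded.} Then $x_0\in\Gamma$. By \eqref{Hj}, the rescaled solutions in $(i)$ are locally bounded, so they converge smoothly. From $|\omega_J(x_n)|\le Cr_J$ and \eqref{diff} we get $|\omega_j(x_n)|\le C\theta_n^\gamma r_j^{1-\gamma}$ for $j\le J$. Now \eqref{app} and \eqref{grad}, with $r_j$ comparable to $R\theta_n$, give \eqref{growth}. Since $e\ne0$, both limits are nonzero, hence positive.

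\step3 \emph{The case $r_J/\theta_n\to\infty$.} We may assume $\omega_J(x_n)>\Lambda_0r_J$. Then $\omega_J\ge r_J/2$ in $B_{r_J/2}$. Use tildes for the quantities rescaled at level $J$, and put $s=C_2\tilde\kappa^{-\gamma}$ with $C_2$ large. By \eqref{app}, $\tilde u\ge cs$ at distance at least $s$ from the rescaled boundary of $\Omega$.

Since $\tilde\kappa s^4\to\infty$, fact $(F_3)$ gives $\tilde v(x)\le o(1)\sup_{|y-x|<s}\tilde v(y)$ at distance at least $2s$ from that boundary. Extended by zero, $\tilde v$ satisfies $\Delta\tilde v\ge-C\tilde v$. The mean value inequality then gives
\[
\tilde v(x)\le\tfrac12\sup_{|y-x|<Cs}\tilde v(y)\qquad\text{for all }|x|<\tfrac13.
\]
Iterating, we obtain $\tilde v\le Ce^{-c/s}$ for $|x|<\frac14$.

By elliptic estimates, in $\{|x|<\frac18\}$ the function $\tilde v$ is $O(\tilde\kappa^{-m})$ in $C^m$ for every $m$, the function $\tilde u$ is bounded in $C^m$, and $\tilde u-\tilde h_J\to0$ in $C^2$. Together with \eqref{grad}, this proves $(ii)$ and the last assertion.
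\end{proof}

Since the points $x_n$ are arbitrary, Lemma \ref{l2} and Hopf's lemma give, for large $n$,
\begin{gather}
|\nabla p|+|\nabla q|+\theta|\nabla^2p|+\theta|\nabla^2q|+\theta^{-2}pq\le C,\qquad Z\ge c,\label{b1}\\
p,q\ge c_K\theta\quad\text{on }\{Z\le K\},\ \text{ for each }K.\label{b2}
\end{gather}
The constant in \eqref{growth} is uniform for centres in $\{Z\le K\}$, because $r_J/\theta_n$ is uniformly bounded for such centres.

\begin{lemma}\label{l3}
In case $(i)$, let $\nu$ be a vector with $\nu\cdot e>0$, parallel to $\partial\mathbb H$ if $\mathbb H\ne\bbr^N$. Then $P=u_\infty/\rho_\infty$ and $Q=v_\infty/\rho_\infty$ satisfy $\partial_\nu P>0>\partial_\nu Q$ on $\overline{\mathbb H}$. If $\mathbb H=\bbr^N$, then
\[
(u_\infty,v_\infty)(y)=|e|^{1/2}(U,V)(|e|^{-1/2}e\cdot y+t)\quad\text{for some }t\in\bbr.
\]
\end{lemma}

\begin{proof}
Let $\vartheta(y)=\lim\theta(x_n+\theta_ny)/\theta_n$. It equals $1$ if $\mathbb H=\bbr^N$, and $(\rho_\infty+c_*)^{-1/2}$ with $c_*>0$ otherwise. In particular it is bounded and is constant in the direction $\nu$. By \eqref{b1}, $P$ and $Q$ are Lipschitz and $PQ\le C\vartheta^2$.

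By Lemma \ref{l2}, we can fix $K$ so large that the sets $\mathcal A_+=\{P\ge K\vartheta\}$ and $\mathcal A_-=\{Q\ge K\vartheta\}$ are disjoint and
\begin{equation}\label{mon}
\partial_\nu P>0\ \text{ on }\mathcal A_+,\qquad\partial_\nu Q<0\ \text{ on }\mathcal A_- .
\end{equation}
On the remaining set $\mathcal C$ we have $P,Q\ge c\vartheta$. Apply \eqref{growth} about $y\in\mathcal C$, divide by $\rho_\infty$, and use the Lipschitz bound near $\partial\mathbb H$. This gives
\begin{equation}\label{g2}
|P(y+z)-(e\cdot z)^+|+|Q(y+z)-(e\cdot z)^-|\le C\vartheta(y)\Big(1+\frac{|z|}{\vartheta(y)}\Big)^{1-\gamma/2}.
\end{equation}
For $\tau>0$ consider the inequalities
\begin{equation}\label{slide}
P(y+\tau\nu)\ge P(y),\qquad Q(y+\tau\nu)\le Q(y),
\end{equation}
and let $\Sigma_\tau=\mathcal C\cup(\mathcal C-\tau\nu)$. By \eqref{g2} and $PQ\le C\vartheta^2$, there is $T$ such that \eqref{slide} holds whenever $y\in\Sigma_\tau$ and $\tau\ge T\vartheta(y)$.

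We claim that if \eqref{slide} holds on $\Sigma_\tau$, then it holds everywhere. By \eqref{mon}, the first inequality can then fail only if both $y$ and $y+\tau\nu$ lie in $\mathcal A_-$. At such points the second inequality holds and $v_\infty\ge c\min\{\rho_\infty,1\}$. Hence $\zeta=(u_\infty-u_\infty(\cdot+\tau\nu))^+$ satisfies
\[
\Delta\zeta\ge c\min\{\rho_\infty,1\}^2\zeta\ \text{ in }\mathbb H,\qquad\zeta=0\ \text{ on }\partial\mathbb H.
\]
It follows that $\sup_{B_{R+C}}\zeta\ge(1+c)\sup_{B_R}\zeta$ for all $R$. As $\zeta$ grows at most polynomially, $\zeta=0$. The second inequality is treated in the same way, and the claim follows.

Thus \eqref{slide} holds everywhere for all $\tau\ge\tau_*$, where $\tau_*\ge0$ is taken minimal. Suppose $\tau_*>0$. Then \eqref{slide} fails for some $\tau_k\uparrow\tau_*$ at points $y_k\in\Sigma_{\tau_k}$, and $\vartheta(y_k)\ge\tau_k/T$. Translations preserving $\mathbb H$ therefore bring the $y_k$ into a bounded set. In the limit we obtain a solution which satisfies \eqref{slide} for $\tau=\tau_*$, with equality in one component at a point of $\overline{\mathbb H}$. By the strong maximum principle and Hopf's lemma, that component is periodic in the direction $\nu$. This contradicts \eqref{g2}.

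So $\tau_*=0$, and $\partial_\nu u_\infty\ge0\ge\partial_\nu v_\infty$. The same two principles, applied to the differentiated equations, give the strict inequalities. If $\mathbb H=\bbr^N$, monotonicity for all $\nu$ with $\nu\cdot e>0$ shows that the solution depends only on $e\cdot y$. Then $(F_2)$ and \eqref{growth} identify it.
\end{proof}

\section{Smooth convergence of the interfaces}
\subsection{A uniform coercivity estimate}
Choose a smooth vector field $X$, tangent to $\partial\Omega$ in the global setting, with $X\omega>0$ on $\Gamma$. Put
\[
A_1=\frac{Xu}\rho,\qquad A_2=\frac{Xv}\rho,\qquad S=A_1+A_2,\qquad dm=\rho^2dx .
\]
Since $X\rho/\rho$ is smooth, Lemmas \ref{l2} and \ref{l3} provide a neighbourhood $\mathcal N$ of $\Gamma$ in which, for large $n$,
\begin{gather}
|A_i|+\theta|\nabla A_i|\le C,\qquad A_1-A_2\ge c,\label{A1}\\
A_1,\,-A_2\ge c_K\ \text{ on }\{Z\le K\},\qquad\theta|\nabla S|\le\delta\ \text{ on }\{Z\ge K_\delta\}.\label{A2}
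\end{gather}
Here $K$ and $\delta$ are arbitrary. By \eqref{A1}, a pair $(\varphi,\psi)$ with compact support in $\mathcal N\cap\Omega$ can be written uniquely as
\begin{equation}\label{dec}
\varphi=\sigma Xu+\rho g,\qquad\psi=\sigma Xv+\rho g .
\end{equation}
Its $L^2$ norm is comparable to the $L^2(dm)$ norm of $(\sigma,g)$.

Applying $X$ to the first equation gives
\[
-\Delta Xu+\kappa v^2Xu+2\kappa uvXv=R_1:=X(f_1(x,u))-[\Delta,X]u .
\]
The second equation defines $R_2$ in the same way. By \eqref{b1}, $|R_i|\le C(1+\rho/\theta)$. Integration by parts gives
\begin{equation}\label{id}
\aligned\Q_n(\varphi,\psi)={}&\mathcal E_n(\nabla\sigma,g)+\int\sigma^2(R_1Xu+R_2Xv)+2\int\rho\sigma g(R_1+R_2)\\
&+2\lambda\int g^2dm-\int(\partial_sf_1\,\varphi^2+\partial_sf_2\,\psi^2),\endaligned
\end{equation}
where, for an arbitrary vector field $F$,
\[
\mathcal E_n(F,g)=\int\Big(\sum_{i=1}^2|A_iF+\nabla g|^2-2gF\cdot\nabla S+\kappa(u^2+v^2+4uv)g^2\Big)dm .
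\]
We do not require $F$ to be a gradient. This is what allows us to localize at the scale of the layer. Put
\[
\|(F,g)\|_n^2=\int\Big(|F|^2+|\nabla g|^2+\big(\theta^{-2}+\kappa(u^2+v^2)\big)g^2\Big)dm .
\]

\begin{proposition}\label{p1}
For large $n$, $\mathcal E_n(F,g)\ge c\|(F,g)\|_n^2$ for all $F,g$ with compact support in $\mathcal N\cap\Omega$.
\end{proposition}

\begin{proof}
\step1 \emph{An estimate with a loss in the layer.} Hardy's inequality for $\rho g$ reads
\begin{equation}\label{hardy}
\int g^2dx\le C\int(|\nabla g|^2+g^2)\,dm .
\end{equation}
(It is trivial in the local setting.) Hence
\[
\int_{\{\rho\le\delta\theta\}}\theta^{-2}g^2dm\le C\delta^2\int(|\nabla g|^2+g^2)\,dm.
\]
On $\{\rho\ge\delta\theta\}$ we have $\rho\ge c_\delta\rho_*$. There \eqref{b1} gives $\kappa(u^2+v^2)\ge c_\delta\theta^{-2}$, and \eqref{b2} gives $\kappa uv\ge c_{\delta,K}\theta^{-2}$ if also $Z\le K$.

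In particular, the term $\theta^{-2}g^2$ in the norm is controlled by the other terms. Since $A_1-A_2\ge c$, Young's inequality gives
\[
\mathcal E_n(F,g)\ge2c_0\|(F,g)\|_n^2-C\int|\nabla S|^2g^2dm.
\]
Using \eqref{A1}, \eqref{A2} and the preceding bounds with $\delta$ small, we find constants $K_0,C_0$ such that
\begin{equation}\label{ga}
\mathcal E_n(F,g)\ge c_0\|(F,g)\|_n^2-C_0\int_{\{Z\le K_0\}}\kappa uvg^2dm .
\end{equation}

\step2 \emph{Positivity in the layer.} Fix $K$, and let $F,g$ be supported in $\{Z\le K\}$. There $A_1A_2<0$. The equations for $Xu$ and $Xv$ give the identity
\begin{align*}
\mathcal E_n(F,g)={}&\int\sum_{i=1}^2A_i^2\Big|F+\nabla\frac g{A_i}\Big|^2dm+\int2\kappa uv\Big(2-\frac{A_1}{A_2}-\frac{A_2}{A_1}\Big)g^2dm\\
&+\int\Big(\frac{R_1}{Xu}+\frac{R_2}{Xv}-2\lambda\Big)g^2dm .
\end{align*}
The coefficient in the last integral is bounded by $C_K(\rho^{-1}+\theta^{-1})$. By \eqref{hardy}, that integral is $o(1)\|(F,g)\|_n^2$. Thus
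\[
\mathcal E_n(F,g)\ge8\int\kappa uvg^2dm-o(1)\|(F,g)\|_n^2.
\]
Combining this with \eqref{ga}, we get $\mathcal E_n(F,g)\ge c_1\|(F,g)\|_n^2$ for large $n$, with $c_1\le c_0$ independent of $K$.

\step3 \emph{Localization.} We have $\theta|\nabla\log Z|\le C$. For $K>K_0^2$, choose functions $\chi_1,\chi_2$ of $\log Z/\log K$ with $\chi_1^2+\chi_2^2=1$, supported in $\{Z\le K\}$ and $\{Z\ge\sqrt K\}$ respectively. Then $\theta|\nabla\chi_i|\le C/\log K$. Hence
\[
\Big|\mathcal E_n(F,g)-\sum_{i=1}^2\mathcal E_n(\chi_iF,\chi_ig)\Big|\le\frac C{\log K}\|(F,g)\|_n^2,
\]
and the same estimate holds for the squared norm. Apply Step 2 to the first piece and \eqref{ga} to the second, and fix $K$ large.
\end{proof}

\subsection{Estimates of all orders}
\begin{proof}[Proof of Theorem \ref{t1}]
We use the local setting with $x_0=0$ and $X=\partial_N$. Then $\theta=\kappa^{-1/4}$ and the $R_i$ are bounded. By \eqref{id} and Proposition \ref{p1},
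\begin{equation}\label{ga2}
\Q_n(\varphi,\psi)\ge c\|(\nabla\sigma,g)\|_n^2-C\int(\sigma^2+g^2).
\end{equation}

\step1 \emph{New coordinates.} By \eqref{b1} and \eqref{A1}, the map $x\mapsto(x',y)$ with $y=u-v$ is a uniformly bi-Lipschitz diffeomorphism near $0$. Write
\[
x_N=\xi(x',y),\qquad v=\eta(x',y),\qquad u=\eta+y .
\]
The interface is the graph of $\xi_n=\xi(\cdot,0)$, which converges uniformly to $\xi_\infty$. Put $\varpi=(\theta+|y|)/\theta^2$ and
\[
\Pi=\big(\nabla\xi,\ \nabla\eta,\ \varpi(\eta-y^-)\big).
\]
Since $\eta-y^-=\min\{u,v\}$, estimate \eqref{b1} shows that $\Pi$ is bounded and that $\varpi^2$ is comparable to $\theta^{-2}+\kappa(u^2+v^2)$.

The gradient of a function $z$ in the old variables is $(\nabla'z-z_y\nabla'\xi/\xi_y,\ z_y/\xi_y)$, and $dx=\xi_y\,dx'dy$ with $\xi_y\ge c$. If $\Pi_3$ denotes the last entry of $\Pi$, then
\[
\sqrt\kappa\,uv=\frac{|y|}{\theta+|y|}\Pi_3+\frac{\theta^2}{(\theta+|y|)^2}\Pi_3^2 .
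\]
So the energy of the system takes the form $\int\mathcal L_n(y,W)\,dx'dy$, where $W=(x',\xi,\eta,\Pi)$. All derivatives of $\mathcal L_n$ with respect to $W$ are bounded on the range of $W$, uniformly in $n$ and $y$.

The pair $(\xi,\eta)$ is a critical point of this functional. A variation $Y=(Y_1,Y_2)$ changes $\Pi$ by $\mathcal DY=(\nabla Y_1,\nabla Y_2,\varpi Y_2)$. It corresponds to \eqref{dec} with $(\sigma,g)=(-Y_1,Y_2)$. The second variation $\mathcal B$ is a form in $(Y,\mathcal DY)$ with bounded coefficients. At a critical point the second variation does not depend on the parametrization. Thus \eqref{ga2} gives
\begin{equation}\label{ga3}
\mathcal B(Y,Y)\ge c\int|\mathcal DY|^2-C\int|Y|^2
\end{equation}
for compactly supported $Y$.

\step2 \emph{Small tangential oscillation.} Let $\mathcal C_r=(-r,r)^N$ in the new coordinates. We claim that for each $\delta>0$ there is $r>0$ such that, for large $n$, the oscillation of $W$ on every slice $\mathcal C_{2r}\cap\{y=\text{const}\}$ is at most $\delta$.

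To see this, take two sequences of points which tend to $0$ and have the same coordinate $y_n$. If $y_n/\theta$ is bounded, both are in case $(i)$ of Lemma \ref{l2}. Their limit profiles agree by Lemma \ref{l3}, because $U-V$ is strictly increasing. If $|y_n|/\theta\to\infty$, both are in case $(ii)$ with the same dominant component. In either case $W$ has the same limit along the two sequences, which proves the claim.

\step3 \emph{Tangential differentiation.} Let $I_k(R)=\int_{\mathcal C_R}|(\nabla')^k\Pi|^2$. This is finite for each $n$, and $I_0$ is bounded. Let $\partial^\alpha$ be a derivative of order $k\ge1$ in $x'$, and put $Y=\partial^\alpha(\xi,\eta)$. Then $\mathcal DY=\partial^\alpha\Pi$ and $\int_{\mathcal C_R}|Y|^2\le CI_{k-1}(R)$. Differentiating the Euler--Lagrange equation gives
\[
\mathcal B(Y,\tilde Y)=\int\mathcal R\cdot(\tilde Y,\mathcal D\tilde Y)\quad\text{for all compactly supported }\tilde Y .
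\]
Up to a bounded term, $\mathcal R$ is a sum of products of at least two tangential derivatives of $W$, of total order $k$, with bounded coefficients. The Gagliardo--Nirenberg inequality on each slice and Step 2 give, for $r\le R\le2r$,
\[
\int_{\mathcal C_R}|\mathcal R|^2\le C_k\delta^2I_k(R)+C_{k,r}(1+I_{k-1}(R)).
\]
Here $C_k$ does not depend on $r$. Take $\tilde Y=\zeta^2Y$ with a cut-off function $\zeta$, and apply \eqref{ga3} to $\zeta Y$. For $r\le R'<R\le2r$ we obtain
\[
I_k(R')\le C_k\delta^2I_k(R)+C_{k,r}(R-R')^{-2}(1+I_{k-1}(R)).
\]

Given $l$, choose $\delta$ so that $C_k\delta^2\le\frac12$ for all $k\le l$. The usual iteration over radii absorbs the first term on the right. Induction on $k$ then bounds $I_1(r),\dots,I_l(r)$ uniformly in $n$. Thus $\partial^\alpha\xi$ is bounded in $H^1(\mathcal C_r)$ for $|\alpha|\le l$, and the trace $\xi_n$ is bounded in $H^l$ near $0$.

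The argument applies for every $l$ and at every nearby point of $\{w=0\}$. The theorem follows from a covering argument and the Sobolev embedding.
\end{proof}

\section{The Morse index and local uniqueness}
In this section $(D_2)$ holds.

\subsection{Convergence of the spectrum}
For $z\in L^2(\Omega)$ put $\iota z=(z1_{\{w>0\}},-z1_{\{w<0\}})$. This map is an isometry.

\begin{proposition}\label{p2}
Consider a separating sequence with a regular limit $w$.
\begin{enumerate}
\item[$(1)$] Suppose that $(\varphi_n,\psi_n)\in H^1_0(\Omega)^2$ is bounded in $L^2$ and $\Q_n(\varphi_n,\psi_n)\le C$. Then a subsequence converges in $L^2$ to $\iota z$ for some $z\in H^1_0(\Omega)$, and $\Q(z)\le\liminf\Q_n(\varphi_n,\psi_n)$.
\item[$(2)$] On a dense subspace of $H^1_0(\Omega)$ there are linear maps $\iota_n$ with $\iota_nz\to\iota z$ in $L^2$ and $\Q_n(\iota_nz)\to\Q(z)$.
\end{enumerate}
\end{proposition}

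\begin{proof}
\step1 \emph{The error terms in \eqref{id}.} The only unbounded term in $R_1$ is $-2\rho\,\partial_iX_j\,p_{ij}$, where subscripts on $p$ denote derivatives. We have $Xu=\rho(X_kp_k+pX\rho/\rho)$, and
\[
2p_kp_{ij}=(p_kp_j)_i+(p_kp_i)_j-(p_ip_j)_k,\qquad pp_{ij}=(pp_j)_i-p_ip_j .
\]
The same identities hold for $q$. Consequently
\[
R_1Xu+R_2Xv=\operatorname{div}(\rho^2G_n)+\rho H_n,\qquad R_1+R_2=\operatorname{div}(\rho G_n')+H_n',
\]
where $G_n,H_n,G_n',H_n'$ are polynomials in $p,q,\nabla p,\nabla q$ with smooth coefficients. They are bounded by \eqref{b1}, and they converge almost everywhere by Lemma \ref{l2}. The two integrals in \eqref{id} which contain the $R_i$ therefore add up to
\begin{equation}\label{err}
\int\big(-2\rho^2\sigma\nabla\sigma\cdot G_n+\rho\sigma^2H_n-2\rho\nabla(\rho\sigma g)\cdot G_n'+2\rho\sigma gH_n'\big)dx .
\end{equation}
By \eqref{hardy}, this is at most $C\|(\sigma,g)\|_{L^2(dm)}\|(\sigma,g)\|_{H^1(dm)}$ in absolute value.

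\step2 \emph{Pairs supported in $\mathcal N$.} By density, the preceding formulas apply to $H^1_0$ pairs supported in $\mathcal N$. Proposition \ref{p1} and Step 1 show that $\|(\nabla\sigma_n,g_n)\|_n$ is bounded. Hence $(\sigma_n,g_n)\to(\sigma,0)$ weakly in $H^1(dm)$ and in $L^2(dx)$, and strongly in $L^2(dm)$. It follows that $(\varphi_n,\psi_n)\to\iota z$ with $z=\sigma Xw$. Here $z\in H_0^1(\Omega)$, because $\rho\sigma\in H^1_0(\Omega)$ and $w\in W^{3,t}(\Omega)$ for all $t<\infty$.

Each term in \eqref{err} is the product of a strongly and a weakly convergent factor in $L^2$. So we may pass to the limit in \eqref{err}. Next, write
\[
(\nabla\sigma_n,g_n)=(\nabla\sigma,0)+(\nabla\sigma_n-\nabla\sigma,g_n).
\]
The form $\mathcal E_n$ is nonnegative on the second summand. The mixed term tends to $0$, since the $A_i$ converge boundedly almost everywhere, $\theta\nabla S\to0$ boundedly almost everywhere, and $g_n/\theta$ is bounded in $L^2(dm)$. Therefore
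\[
\liminf\Q_n(\varphi_n,\psi_n)\ge\int(Xw)^2|\nabla\sigma|^2-2\rho^2\sigma\nabla\sigma\cdot G_\infty+\rho\sigma^2H_\infty-\partial_sf(x,w)z^2 .
\]
The computation of Step 1, applied to $w=\rho\omega$, gives $-Xw\,\Delta Xw=\operatorname{div}(\rho^2G_\infty)+\rho H_\infty$. Hence the right-hand side equals $\Q(z)$.

If $g=0$ and $\sigma\in C_c^\infty(\mathcal N\cap\Omega)$ is fixed, the same computation gives
\begin{equation}\label{rec}
\Q_n(\sigma Xu,\sigma Xv)\to\Q(\sigma Xw).
\end{equation}

\step3 \emph{Conclusion.} On compact subsets of $\overline\Omega\setminus\Gamma$ we have $\kappa uv\to0$ uniformly, while $\kappa\max\{u,v\}^2\to\infty$ almost everywhere. So $(1)$ is immediate for pairs supported in such a set.

For a general pair, use a fixed smooth partition $\chi_1^2+\chi_2^2=1$ subordinate to $\mathcal N$ and $\overline\Omega\setminus\Gamma$. The form $\Q_n$ is bounded below on each of the two pieces, and hence also above. The localization error $\int\sum_i|\nabla\chi_i|^2(\varphi_n^2+\psi_n^2)$ converges to its counterpart for $\Q$. This proves $(1)$.

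For $(2)$, the functions $z=\sigma Xw+z_0$ with $\sigma\in C_c^\infty(\mathcal N\cap\Omega)$ and $z_0\in C_c^\infty(\Omega\setminus\Gamma)$ form a dense subspace. Choose $\sigma$ and $z_0$ to depend linearly on $z$, and put $\iota_nz=(\sigma Xu,\sigma Xv)+\iota z_0$. The assertion follows from \eqref{rec} and the smooth convergence away from $\Gamma$.
\end{proof}

\subsection{Counting the solutions}
\begin{proof}[Proof of Theorem \ref{t2}]
Part $(1)$ follows from Proposition \ref{p2} and the min--max formula.

For $(2)$, note that $w$ is an isolated solution of $(\mathcal P_\infty)$, because it is nondegenerate and $\{w=0\}$ is a null set. In view of $(F_1)$ and part $(1)$, it suffices to prove the following for an arbitrary sequence $\kappa_n\to\infty$: there is a separating sequence with the fixed potentials $a,b$ and limit $w$, and any two such sequences agree for large $n$.

\step1 \emph{A penalized functional.} Fix $M_0>\|(-\Delta)^{-1}|f(x,w)|\|_\infty$. Let $T$ be smooth on $(0,\infty)$, with $0\le T'\le1$, $T(s)=s^+$ for $s\le M_0$, and $T$ constant for $s\ge M_0+1$. With $F_i(x,s)=\int_0^sf_i(x,t)dt$, define on $H^1_0(\Omega)^2$
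\[
E_n(u,v)=\int\tfrac12|\nabla u|^2+\tfrac12|\nabla v|^2-F_1(x,Tu)-F_2(x,Tv)+\tfrac{\kappa_n}2(Tu)^2(Tv)^2 .
\]
The functional $I(z)=E_n(z^+,z^-)$ does not depend on $n$. Let $m_0=I(w)$. As $z\to w$ in $L^2$,
\begin{equation}\label{tay}
I(z)=m_0+\tfrac12\Q(z-w)+o(\|z-w\|_{H^1}^2).
\end{equation}

Let $i$ be the index of $w$. Choose $a_j\in C_c^\infty(\{w>0\})$ and $b_j\in C_c^\infty(\{w<0\})$, $1\le j\le i$, so that $a_jw^+-b_jw^-$ is close in $L^2$ to the $j$-th eigenfunction of $\Q$. Define $\mathcal K=(\mathcal K_1,\dots,\mathcal K_i)$ by
\[
\mathcal K_j(u,v)=\frac12\int a_j(Tu)^2+b_j(Tv)^2,
\]
and let $\zeta_0=\mathcal K(w^+,w^-)$. The derivative $\mathcal K'$ of $z\mapsto\mathcal K(z^+,z^-)$ at $w$ maps the negative eigenspace of $\Q$ isomorphically onto $\bbr^i$. Moreover $\Q+M|\mathcal K'|^2$ is positive definite for a large constant $M$. Put
\[
E_{n,\zeta}=E_n+\tfrac M2|\mathcal K-\zeta|^2 .
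\]
If $i=0$, there is no penalty term.

By \eqref{tay}, $w$ is a strict $L^2$-local minimizer of $z\mapsto E_{n,\zeta_0}(z^+,z^-)$. Let $\mathcal O$ be the set of pairs in a sufficiently small closed $L^2$ ball about $(w^+,w^-)$. Any weak limit of a sequence of bounded energy satisfies $u^+v^+=0$. Lower semicontinuity therefore gives the following statement.
\begin{itemize}
\item[$(S)$] If $\zeta_n\to\zeta_0$, $(u_n,v_n)\in\mathcal O$ and $E_{n,\zeta_n}(u_n,v_n)\le m_0+o(1)$, then $(u_n,v_n)\to(w^+,w^-)$ in $H^1$ and $\kappa_n\int(Tu_n)^2(Tv_n)^2\to0$.
\end{itemize}

Suppose that the pairs in $(S)$ are critical points of $E_{n,\zeta_n}$. The maximum principle gives $0<u_n,v_n\le M_0+1$. From $-\Delta u_n\le|f_1(x,Tu_n)|+o(1)$ we then get $u_n<M_0$ for large $n$, and likewise $v_n<M_0$. So $(u_n,v_n)$ solves $(\mathcal P_{\beta_n})$ with the potentials
\[
a+M\sum_j(\mathcal K_j-\zeta_{n,j})a_j,\qquad b+M\sum_j(\mathcal K_j-\zeta_{n,j})b_j,
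\]
which converge smoothly to $a,b$. By $(F_1)$, it is a separating sequence. Up to this point the regularity of $w$ has not been used.

\step2 \emph{Uniqueness for the penalized problem.} Let $\delta_n\to0^+$. We claim that, for large $n$ and all $|\zeta-\zeta_0|\le\delta_n$, the functional $E_{n,\zeta}$ has exactly one critical point in $\mathcal O$ with energy below $m_0+\delta_n$.

By $(S)$, the minimizer over $\mathcal O$ is one such point. Any such point $(u,v)$ can be joined to $(w^+,w^-)$ as follows. First use the path $(u,v)-t\min\{u,v\}(1,1)$, $0\le t\le1$. Then use $(z_t^+,z_t^-)$ with $z_t=(1-t)(u-v)+tw$. By $(S)$, all these paths lie in
\[
\mathcal S=\mathcal O\cap\{E_{n,\zeta}<m_0+\delta_n'\}
\]
for some sequence $\delta_n'\to0$. For large $n$, the set $\mathcal S$ stays away from $\partial\mathcal O$, so it is invariant under the negative gradient flow.

At a critical point in $\mathcal S$, the second variation is $\Q_n+M|D\mathcal K|^2$, where $\Q_n$ is formed with the perturbed potentials. By Step 1 and Proposition \ref{p2}(1), it is positive definite for large $n$. Thus every critical point in $\mathcal S$ is isolated and is a strict local minimizer. The Palais--Smale condition holds, so every orbit in $\mathcal S$ converges to one of these points, and their basins are open. Hence each component of $\mathcal S$ contains only one critical point. This proves the claim.

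\step3 \emph{The reduced function.} By the implicit function theorem and Step 2, the critical point depends smoothly on $\zeta$. Let $\Psi_n(\zeta)$ be its energy. Then $\nabla\Psi_n=M(\zeta-\mathcal K)$. So the critical points of $\Psi_n$ correspond to solutions of $(\mathcal P_{\beta_n})$ with the original potentials.

In the variables $(u,v,\zeta)$, the second variation is
\[
\Q_n(\varphi,\psi)+M|D\mathcal K(\varphi,\psi)-\dot\zeta|^2 .
\]
By part $(1)$, it is nondegenerate and has index $i$. It is positive definite on $\{\dot\zeta=0\}$. Its Schur complement $\nabla^2\Psi_n$ is therefore negative definite on $\bbr^i$. Thus $\Psi_n$ is strictly concave on the ball $|\zeta-\zeta_0|\le\delta_n$ and has at most one critical point there.

Along any separating sequence with limit $w$ we have $\mathcal K\to\zeta_0$. We also have $E_n\to m_0$, by \eqref{b1}, Lemma \ref{l2} and dominated convergence. Given two such sequences, we let $\delta_n$ tend to $0$ slowly enough and conclude that they agree for large $n$.

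Finally, test $E_{n,\zeta}$ with $((w+z)^+,(w+z)^-)$, where $z$ lies in the negative eigenspace and $\mathcal K'z=\zeta-\zeta_0$. This gives $\Psi_n(\zeta)\le m_0-c|\zeta-\zeta_0|^2$. On the other hand, $\Psi_n(\zeta_0)\to m_0$ by $(S)$. If $\delta_n\to0$ slowly, $\Psi_n$ has an interior maximum, and this gives existence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Suppose that $-\Delta+a$ and $-\Delta+b$ are positive. Testing the equations gives $\|u\|_\infty,\|v\|_\infty\ge c$ and, for sign-changing solutions of $(\mathcal P_\infty)$, $\|w^\pm\|_\infty\ge c$. So every limit of a bounded sequence of solutions changes sign. If the sign-changing solutions with $|w|\le M$ are nondegenerate, they are finite in number. The bijection then follows from $(F_1)$ and Theorem \ref{t2}.

For genericity we follow the transversality method of \cite{U}. Let $\mathcal G_k$ be the set of pairs $(a,b)$ for which all solutions with $1/k\le\|w\|_\infty\le k$ are regular and nondegenerate. It is open, by compactness in $C^2$. We show that it is dense by perturbing $(a,b)$ to $(a+h,b+h)$.

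Fix $t>N$, and let $\mathcal Y=\{z\in W^{2,t}\cap W_0^{1,t}:\Delta z/\rho\in L^t\}$, with norm $\|\Delta z/\rho\|_t$. This space embeds in $C^1(\overline\Omega)$. The normal derivative $\partial_{\mathbf n}$ maps it continuously into $C^1(\partial\Omega)$, because the tangential gradient of the Poisson kernel is $O(\rho(y)|x-y|^{-N-1})$. Consider
\[
\mathcal F(z,h)=\big(-\Delta z-f(x,z)+hz\big)/\rho\in L^t .
\]
By unique continuation, a nonzero solution $z$ vanishes only on a null set. Hence $\mathcal F$ is strictly differentiable at such a solution, with $\partial_z\mathcal F$ Fredholm of index zero, and the functions $hz/\rho$ are dense in $L^t$.

By compactness, we can restrict $h$ to a finite-dimensional space $\mathcal H$ for which $D\mathcal F$ is onto at all solutions with $h=0$ and $1/(2k)\le\|z\|_\infty\le2k$. Near them, $\mathcal F^{-1}(0)$ is a $C^1$ manifold of dimension $\dim\mathcal H$. Sard's theorem for its projection to $\mathcal H$ gives arbitrarily small $h$ for which the solutions in question are nondegenerate. They are then finite in number, and each continues to a $C^1$ branch $z(h)\in\mathcal Y$.

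The range of $z'(h)$ over all smooth directions is dense in $\mathcal Y$. After enlarging $\mathcal H$, the map
\[
h\mapsto\big(\partial_{\mathbf n}z(h),\nabla_{\partial\Omega}\partial_{\mathbf n}z(h)\big)(x)\in\bbr^N
\]
is therefore a submersion near the chosen $h$, for every $x\in\partial\Omega$. It is $C^\alpha$ in $x$ for all $\alpha<1$. Locally, its vanishing determines $N$ coordinates of $h$ as a $C^\alpha$ function of $x\in\partial\Omega$, once the other coordinates are fixed. Since $(N-1)/\alpha<N$ for $\alpha$ close to $1$, the values of $h$ for which it vanishes at some $x$ form a null set.

So we can make the solutions regular near $\partial\Omega$, and this property is stable. The same argument for $(z,\nabla z)(x)\in\bbr^{N+1}$, on the remaining compact subset of $\Omega$, makes them regular everywhere. The set $\bigcap_k\mathcal G_k$ has the required property.
\end{proof}

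\section{Multiplicity at a singular nodal point}
Where many nodal lines cross, the two components remain mixed in a small core. We show that this core is unstable.

\begin{proof}[Proof of Theorem \ref{t3}]
For an integer $d\ge2$ let $w=J_d(j_dr)\cos d\phi$ in polar coordinates, where $j_d$ is the first positive zero of the Bessel function $J_d$. Take
\[
\mu_1=\mu_2=-\mu,\qquad a=b=-j_d^2-\mu w^2 .
\]
Then $w$ solves $(\mathcal P_\infty)$ and is regular except at $0$. Its linearization $-\Delta-j_d^2+2\mu w^2$ is positive for large $\mu$. Fix such a $\mu=\mu(d)$.

Let $R_d$ be the rotation by $\pi/d$. The energy and the pair $(w^+,w^-)$ are invariant under the map
\[
(u,v)\mapsto(v\circ R_d,u\circ R_d).
\]
Call its fixed points symmetric. We use Step 1 of the proof of Theorem \ref{t2} with $i=0$. Minimization over $\mathcal O$ gives solutions of index $0$ which tend to $(w^+,w^-)$. Minimization over the symmetric pairs in $\mathcal O$ gives symmetric solutions with the same limit.

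It suffices to find $d$ such that every symmetric separating sequence with limit $w$ has index at least $k$ for large $n$. Indeed, the unconstrained minimizer is then not symmetric, and its image under the symmetry is a third solution.

\step1 \emph{The scale of the core.} Let $H(r)$ be the mean of $u^2+v^2$ on $\partial B_r(0)$, and let $\mathfrak n(r)=rH'(r)/(2H(r))$. The Almgren formula for the system \cite[Section 3]{SZ15} states that $e^{Cr}(\mathfrak n(r)+1)$ is nondecreasing on an interval $(0,r_0)$, with $C$ and $r_0$ independent of $\kappa$. Since $w$ vanishes to order $d$, after decreasing $r_0$ we have $\mathfrak n\le2d$ on $(0,r_0)$ for large $n$.

Fix $K>0$, and choose $r_n\to0$ with $\kappa_nr_n^2H(r_n)=K^2$. The functions
\[
(\hat u,\hat v)(x)=\sqrt{\kappa_n}\,r_n\,(u,v)(r_nx)
\]
satisfy $\Delta\hat u=(\hat v^2+o(1))\hat u$ and $\Delta\hat v=(\hat u^2+o(1))\hat v$. In the rest of this step, the constants do not depend on $d$ or $K$.

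The bound on $\mathfrak n$ shows that the circular means of $\hat u^2+\hat v^2$ are at most $CK^2$ for $1\le r\le1+4/d$. By the angular periodicity and the mean value inequality on discs of radius $1/d$, we get $\hat u,\hat v\le CK$ on $\partial B_{1+2/d}$. The maximum principle extends this bound to $B_{1+2/d}$. If $d\ge K$, Harnack's inequality at scale $1/d$ and the periodicity give $\hat u,\hat v\ge cK$ on $\partial B_1$.

\step2 \emph{Instability.} Suppose that for each $d$ there is a symmetric separating sequence whose members have index less than $k$. Let $d\to\infty$, with $n=n(d)$ sufficiently large. By the symmetry, $\hat u$ and $\hat v$ converge locally uniformly in $B_1$ to the same radial function $Y$, and $\Delta Y=Y^3$. The circular means of $\hat u$ have bounded Laplacian, so they are uniformly Lipschitz on $[0,1]$. Hence $Y\ge cK$ on $\partial B_1$.

Define $R>1$ by $2/(R^2-1)=cK$. The function $Y_0=2/(R^2-|x|^2)$ satisfies $\Delta Y_0\ge Y_0^3$, so $Y\ge Y_0$ by comparison. For $\varphi\in C_c^\infty(B_1)$ and $\varphi_n=\varphi(\cdot/r_n)$, we obtain
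\[
\tfrac12\Q_n(\varphi_n,-\varphi_n)\to\int|\nabla\varphi|^2-Y^2\varphi^2\le\int|\nabla\varphi|^2-\frac{4\varphi^2}{(R^2-|x|^2)^2}.
\]
For $R=1$, the potential on the right is at least $(1-|x|)^{-2}$, and the coefficient $1$ exceeds the Hardy constant $\frac14$. The corresponding form is therefore negative definite on subspaces of $C_c^\infty(B_1)$ of every finite dimension. If $K$ is fixed large enough, $R$ is so close to $1$ that negativity persists on a $k$-dimensional subspace. This contradicts the bound on the index.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BLWZ} H. Berestycki, T.-C. Lin, J. Wei, C. Zhao, On phase-separation models: asymptotics and qualitative properties, Arch. Ration. Mech. Anal. 208 (2013).
\bibitem{BN} H. Berestycki, L. Nirenberg, On the method of moving planes and the sliding method, Bol. Soc. Brasil. Mat. 22 (1991).
\bibitem{BTWW} H. Berestycki, S. Terracini, K. Wang, J. Wei, On entire solutions of an elliptic system modeling phase separations, Adv. Math. 243 (2013).
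\bibitem{C} L. Caffarelli, A Harnack inequality approach to the regularity of free boundaries I, Rev. Mat. Iberoam. 3 (1987).
\bibitem{CL} L. Caffarelli, F.-H. Lin, Singularly perturbed elliptic systems and multi-valued harmonic functions with free boundaries, J. Amer. Math. Soc. 21 (2008).
\bibitem{CS} J.-B. Casteras, C. Sourdis, Construction of a solution for the two-component radial Gross--Pitaevskii system with a large coupling parameter, J. Funct. Anal. 279 (2020).
\bibitem{CM} O. Chodosh, C. Mantoulidis, Minimal surfaces and the Allen--Cahn equation on 3-manifolds: index, multiplicity, and curvature estimates, Ann. of Math. 191 (2020).
\bibitem{D} E. N. Dancer, On the converse problem for the Gross--Pitaevskii equations with a large parameter, Discrete Contin. Dyn. Syst. 34 (2014).
\bibitem{DWZ} E. N. Dancer, K. Wang, Z. Zhang, The limit equation for the Gross--Pitaevskii equations and S. Terracini's conjecture, J. Funct. Anal. 262 (2012).
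\bibitem{EFPV} P. Esposito, P. Figueroa, A. Pistoia, G. Vaira, Entire solutions to a strongly competitive nonlinear Schr\"odinger system, arXiv:2602.13753.
\bibitem{FS} A. Farina, N. Soave, Monotonicity and 1-dimensional symmetry for solutions of an elliptic system arising in Bose--Einstein condensation, Arch. Ration. Mech. Anal. 213 (2014).
\bibitem{KN} D. Kinderlehrer, L. Nirenberg, Regularity in free boundary problems, Ann. Scuola Norm. Sup. Pisa 4 (1977).
\bibitem{KPV} M. Kowalczyk, A. Pistoia, G. Vaira, Phase separating solutions for two component systems in general planar domains, Calc. Var. Partial Differential Equations 62 (2023).
\bibitem{LT} Z. Li, S. Terracini, Multiple positive solutions near segregated profiles in Lotka--Volterra competition systems with asymmetric interactions, arXiv:2611.33975.
\bibitem{NTTV} B. Noris, H. Tavares, S. Terracini, G. Verzini, Uniform H\"older bounds for nonlinear Schr\"odinger systems with strong competition, Comm. Pure Appl. Math. 63 (2010).
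\bibitem{STTZ} N. Soave, H. Tavares, S. Terracini, A. Zilio, H\"older bounds and regularity of emerging free boundaries for strongly competing Schr\"odinger equations with nontrivial grouping, Nonlinear Anal. 138 (2016).
\bibitem{SZ15} N. Soave, A. Zilio, Uniform bounds for strongly competing systems: the optimal Lipschitz case, Arch. Ration. Mech. Anal. 218 (2015).
\bibitem{SZ17} N. Soave, A. Zilio, On phase separation in systems of coupled elliptic equations: asymptotic analysis and geometric aspects, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017).
\bibitem{TT} H. Tavares, S. Terracini, Regularity of the nodal set of segregated critical configurations under a weak reflection law, Calc. Var. Partial Differential Equations 45 (2012).
\bibitem{U} K. Uhlenbeck, Generic properties of eigenfunctions, Amer. J. Math. 98 (1976).
\bibitem{W15} K. Wang, Harmonic approximation and improvement of flatness in a singular perturbation problem, Manuscripta Math. 146 (2015).
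\bibitem{W17} K. Wang, Uniform Lipschitz regularity of flat segregated interfaces in a singularly perturbed problem, Calc. Var. Partial Differential Equations 56 (2017).
\bibitem{WW} K. Wang, J. Wei, Second order estimate on transition layers, Adv. Math. 358 (2019).
\bibitem{WWZ} Y. Wu, T.-F. Wu, W. Zou, On a two-component Bose--Einstein condensate with steep potential wells, arXiv preprint, December 2014.
\end{thebibliography}

\end{document}
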